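\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem*{detailed}{Theorem 2'}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\sk}{sk}

\title{Well-quasi-ordering infinite graphs of bounded adhesion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $k$, the graphs of arbitrary cardinality that exclude both $K_{k,n}$ and the $k\times n$ grid as minors for some $n$ are well-quasi-ordered by the minor relation. Here $n$ may vary from graph to graph. This is a common generalisation of the Graph Minor Theorem of Robertson and Seymour and of Thomas's theorem on infinite graphs of bounded tree-width. It confirms the well-quasi-ordering conjecture of Albrechtsen, Jacobs, Knappe and Pitz for all graphs with a tree-decomposition of adhesion at most $k$ and finitely bounded width.

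As an application, the minor-closed classes of finite graphs that omit some $K_{k,n}$ and some $k\times n$ grid are well-quasi-ordered by inclusion. As a second application, every minor-monotone parameter that is unbounded on both these families has only finitely many minimal obstructing classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

A quasi-order is a \emph{well-quasi-order} if every infinite sequence $q_0,q_1,\dots$ in it has indices $i<j$ with $q_i\le q_j$. For the minor relation on graphs there are two fundamental results of this kind.

\begin{theorem}[Robertson and Seymour \cite{GM20}]\label{thm:GM}
The finite graphs are well-quasi-ordered by the minor relation.
\end{theorem}

\begin{theorem}[Thomas 1989 \cite{Thomas89}]\label{thm:Thomas}
For every $k\in\N$, the graphs of tree-width $<k$, of any cardinality, are well-quasi-ordered by the minor relation.
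\end{theorem}

Neither theorem contains the other: the first says nothing about infinite graphs, and the second needs one bound for the whole sequence. Thomas \cite{Thomas89} conjectured that all countable graphs are well-quasi-ordered, while the uncountable graphs are not \cite{Thomas88,Komjath,Pitz}. Albrechtsen, Jacobs, Knappe and Pitz \cite[\S1.5]{AJKP} proposed the stronger conjecture that the graphs of \emph{finite tree-width}, those with a tree-decomposition into finite parts, are well-quasi-ordered.

By the grid theorem, Theorem~\ref{thm:Thomas} is a statement about the graphs that exclude one fixed grid as a minor. Our main result allows the length of this grid to depend on the graph.

\begin{mainresult}\label{main:minors}
For every $k\ge1$, the graphs of any cardinality that contain, for some $n\in\N$, neither $K_{k,n}$ nor the $k\times n$ grid as a minor are well-quasi-ordered by the minor relation.
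\end{mainresult}

This class contains every finite graph and every graph of tree-width $<k$. So Theorem~\ref{main:minors} implies both Theorem~\ref{thm:GM}, a strong form of which is used in its proof, and Theorem~\ref{thm:Thomas}. For $k=3$ it shows, for instance, that the graphs which exclude some $K_{2,n}$ as a minor are well-quasi-ordered.

We derive Theorem~\ref{main:minors} from a result about tree-decompositions. Call a graph \emph{$(k,w)$-tame} if each of its finite subgraphs has a tree-decomposition whose adhesion sets have size at most $k$ and whose bags have size at most $w$. In particular, a graph which itself has such a tree-decomposition is $(k,w)$-tame.

\begin{mainresult}\label{main:tame}
For every $k\ge 1$, the graphs that are $(k,w)$-tame for some $w\in\N$ are well-quasi-ordered by the minor relation.
\end{mainresult}

Thus only the adhesion in Thomas's theorem has to be bounded uniformly. The width may grow along the sequence.

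One cannot obtain this by inserting Theorem~\ref{thm:GM} into Thomas's proof. To pass from the parts of a tree-decomposition to an infinite tree of parts, that proof needs the parts to be \emph{better}-quasi-ordered. Whether the finite graphs are better-quasi-ordered is a long-standing open problem, which Georgakopoulos \cite{Geo} showed to be equivalent to Thomas's conjecture for rayless graphs. We get around it by using that each individual graph in our sequence has only finitely many shapes of parts.

Our results fall short of both conjectures above. All the graphs they cover have finitely bounded tree-width, and Section~\ref{sec:problem} describes what is missing even for such graphs.

\subsection{Finite components and minor-closed classes}

As pointed out in \cite{AJKP}, the conjecture made there is open even for graphs whose components are all finite. This case amounts to the question of whether the minor-closed classes of finite graphs are well-quasi-ordered by inclusion. See \cite{Geo} for its history, and Bowler and Nigussie \cite{BN} for an analogue for trees. Thomas's work \cite{Thomas89} gives a positive answer for the classes that omit one fixed planar graph. We obtain one for a family of classes with no common excluded minor.

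\begin{maincorollary}\label{cor:classes}
For every $k\ge1$, the minor-closed classes of finite graphs that contain, for some $n\in\N$, neither $K_{k,n}$ nor the $k\times n$ grid are well-quasi-ordered by inclusion.
\end{maincorollary}

\begin{proof}
Let $\cC_0,\cC_1,\dots$ be such classes. Write $H^+$ for the graph obtained from $H$ by adding a universal vertex, and let $G_i$ be the disjoint union of the graphs $H^+$ with $H\in\cC_i$. By Lemma~\ref{lem:tame} below there is a $k'$ such that each $G_i$ is $(k'+1,w_i)$-tame for some $w_i$. By Theorem~\ref{main:tame} there are $i<j$ such that $G_i$ is a minor of $G_j$.

Let $H\in\cC_i$. As $H^+$ is connected, it is a minor of $K^+$ for some $K\in\cC_j$. If the new vertex of $K^+$ lies in the branch set of a vertex of $H$, replace this branch set by that of the new vertex of $H^+$. In either case we find $H$ as a minor of $K$. Hence $\cC_i\subseteq\cC_j$.
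\end{proof}

\subsection{Obstructions for graph parameters}

Paul, Protopapas and Thilikos \cite{PPT} showed that a positive answer to the above question would give every minor-monotone parameter a finite set of obstructing classes. For the following parameters we obtain this unconditionally.

\begin{maincorollary}\label{cor:parameters}
Let $p$ be a minor-monotone, integer-valued parameter of finite graphs. Suppose that, for some $k$, it is unbounded on the graphs $K_{k,n}$ and also on the $k\times n$ grids. Then there are finitely many minor-closed classes such that $p$ is unbounded on a minor-closed class if and only if this class contains one of them.
\end{maincorollary}

\begin{proof}
Take the minor-closures of the two given families. The minor-closed classes that contain neither of these are well-quasi-ordered by Corollary~\ref{cor:classes}. So those among them on which $p$ is unbounded have finitely many minimal members, and each contains a minimal one. Add these minimal members to the list.
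\end{proof}

\subsection{An open problem}\label{sec:problem}

By Theorem~\ref{main:minors}, if a sequence of graphs of finitely bounded tree-width is a counterexample to the conjecture of \cite{AJKP}, then for every $k$ all but finitely many of its terms contain every $K_{k,n}$ or every $k\times n$ grid as a minor. We do not know how to handle either of these two alternatives.

\begin{problem}
Does Theorem~\ref{main:minors} remain true for the graphs that exclude some $k\times n$ grid? Does it remain true for the graphs of finitely bounded tree-width that exclude some $K_{k,n}$?
\end{problem}

\subsection{How this paper is organised}

Section~\ref{sec:prelim} introduces the tools on tame graphs, arrays and patchworks that we need. In Section~\ref{sec:highlevel} we outline the proof, state a detailed version of Theorem~\ref{main:tame}, and deduce Theorems~\ref{main:minors} and~\ref{main:tame} from it. The detailed version is proved by an induction whose base case is treated in Section~\ref{sec:bounded}. The decomposition for the induction step is built in Section~\ref{sec:decomp}, and the step is carried out in Section~\ref{sec:proof}.

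\section{Preliminaries}\label{sec:prelim}

Graphs are simple and may be infinite, and so may the branch sets of a minor. Otherwise our terminology is that of \cite{Diestel}. We use Menger's theorem only for finite numbers of paths.

\subsection{Tame graphs}

The link between Theorems~\ref{main:minors} and~\ref{main:tame} is the generalised grid theorem.

\begin{theorem}[Geelen and Joeris \cite{GJ}]\label{thm:GJ}
For all $\theta\ge2$ and $n\ge3$ there is a $w\in\N$ such that every finite graph $G$ satisfies one of the following:
\begin{enumerate}
\item $G$ has a tree-decomposition with adhesion sets of size $<\theta$ and bags of size $\le w$;
\item $G$ has a $K_{\theta,n}$ minor;
\item for some tree $T$ and some $h\in\N$ with $2|T|+h=\theta$, the graph $G$ has a minor that consists of the Cartesian product of $T$ with an $n$-vertex path and of $h$ further vertices, each with a neighbour in all $n$ copies of $T$.
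\end{enumerate}
\end{theorem}

\noindent The minor obtained in \cite{GJ} in case (iii) has additional edges, which we do not need.

\begin{lemma}\label{lem:tame}
For every $k\ge1$ there is a $k'$, and for every $n$ there is a $w$, such that every graph with neither $K_{k,n}$ nor the $k\times n$ grid as a minor is $(k',w)$-tame.
\end{lemma}

\begin{proof}
We may assume that $n\ge3$. Apply Theorem~\ref{thm:GJ} with $k':=\theta:=2k^2+k+4$ to the finite subgraphs. Case (ii) is excluded, so consider (iii). If $h\ge k$, contracting the copies of $T$ yields a $K_{k,n}$ minor. Otherwise $|T|>k^2+2$, so $T$ has a $k$-vertex path or $k$ leaves. A path gives a $k\times n$ grid. Given $k$ leaves, contract the $n$-vertex path corresponding to each of them, and contract the non-leaves in each copy of $T$. This gives a $K_{k,n}$ minor. So (i) holds.
\end{proof}

We use tameness only through the next two lemmas.

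\begin{lemma}\label{lem:break}
For all $k,w,p\ge1$ there is an $N$ with the following property. If $U$ is a set of $N$ vertices in a $(k,w)$-tame graph $G$, then $V(G)$ is a disjoint union $B_1\cup S\cup B_2$ such that $|S|\le k$, there is no $B_1$--$B_2$ edge, and each $B_i$ contains more than $p$ vertices of $U$.
\end{lemma}

\begin{proof}
Put $N:=w+2^wp+3p+k+1$. By compactness we may assume that $G$ is finite. Take a witnessing tree-decomposition with a finite tree, and suppose there is no such partition. Then for every edge of the tree, one side of the induced separation has at most $p$ vertices of $U$ outside the separator. Orient the edge away from this side, and let $t$ be a sink, with bag $V_t$.

Every branch at $t$ contains at most $p$ vertices of $U\setminus V_t$. Group the branches by their adhesion sets. There are at most $2^w$ groups, so some group, with adhesion set $S$ say, contains more than $p$ vertices of $U\setminus V_t$. A minimal such collection of branches from this group contains at most $2p$ of them. Let $B_1$ consist of the vertices of these branches outside $V_t$. Then $B_2:=V(G)\setminus(B_1\cup S)$ contains at least $N-2p-k>p$ vertices of $U$, a contradiction.
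\end{proof}

\begin{lemma}\label{lem:normal}
The vertex set of a tame graph has a partial order in which every vertex has only finitely many vertices below it and every connected subgraph has a least vertex.
\end{lemma}

\begin{proof}
A tame graph contains no subdivided infinite clique, so each of its components has a normal spanning tree by a theorem of Halin \cite{Halin}. Take the union of the tree-orders. A path between two vertices contains a common lower bound of them \cite[\S1.5]{Diestel}, so a minimal vertex of a connected subgraph is its least vertex.
\end{proof}

\subsection{Arrays}

For an infinite set $N\subseteq\N$ let $[N]$ be the set of its infinite subsets, with the product topology. For $X\in[N]$ put $X^-:=X\setminus\{\min X\}$. An \emph{array on $N$} is a locally constant map on $[N]$. So its value at $X$ is determined by a finite initial segment of $X$.

\begin{lemma}\label{lem:ramsey}
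Let $f$ be a map on $[N]$ with countable range and Borel fibres.
\begin{enumerate}
\item There is an $M\in[N]$ such that $f$ is locally constant on $[M]$.
\item If $f$ has finite range, then it is constant on $[M]$ for some $M\in[N]$.
\item Let $r\in\N$, and suppose that $f$ takes only finitely many values on the sets with any given first $r$ elements. Then there is an $M\in[N]$ such that, on $[M]$, the value $f(X)$ depends only on the first $r$ elements of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (ii) is the Galvin--Prikry theorem \cite{GP}, and (i) is a standard consequence of it due to Mathias; see \cite{Simpson}. For (iii), pick the elements of $M$ in increasing order. After each pick, use (ii) to thin out the remaining candidates so that, for every $r$-set $s$ of elements picked so far, $f(s\cup Y)$ is the same for all infinite sets $Y$ of candidates.
\end{proof}

The next two lemmas are due to Nash-Williams \cite{NW65,NW68}; see also \cite{Simpson}. We need them for relations that depend on $X$ and need not be transitive, so we repeat the proofs.

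Let $(Q,\le^*)$ be a well-founded partial order. For $X\in[N]$ let $B_X$ be a binary relation on $Q$ such that
\begin{equation}\label{eq:mono}
B_X(p,q)\text{ and }q'\le^*q\quad\text{imply}\quad B_X(p,q').
\end{equation}
A $Q$-valued array $f$ on $M\in[N]$ is \emph{bad} if $B_X(f(X),f(X^-))$ for all $X\in[M]$. A bad array $f$ on $M$ is \emph{minimal} if no bad array $h$ on any $M'\in[M]$ satisfies $h(X)<^*f(X)$ for all $X\in[M']$.

\begin{lemma}\label{lem:minimal}
If there is a bad array, then there is a minimal bad array.
\end{lemma}

\begin{proof}
Suppose not. A \emph{witness} for a bad array $f$ is a pair $(h,s)$ as follows: $h$ is a bad array on a set $M$ showing that $f$ is not minimal, and $s$ is a non-empty finite initial segment of $M$ such that $h$ is constant on the sets in $[M]$ that start with $s$. Every bad array has a witness.

Let $f_0$ be a bad array on $N_0$. Given a bad array $f_n$ on $N_n$, choose a witness $(h_n,s_n)$, with $h_n$ an array on $M_n$, such that $m_n:=\max s_n$ is as small as possible. Put $N_{n+1}:=(N_n\cap[0,m_n])\cup M_n$. Let $f_{n+1}$ agree with $h_n$ on $[M_n]$ and with $f_n$ on the rest of $[N_{n+1}]$. This is an array with $f_{n+1}\le^*f_n$. It is bad, because $X\subseteq M_n$ implies $X^-\subseteq M_n$, and for all other $X$ we can apply \eqref{eq:mono}.

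A witness for $f_{n+1}$ is a witness for $f_n$, so $m_n\le m_{n+1}$. Suppose that $s_n=s_{n'}=s$ with $n<n'$. Every $X\in[M_{n'}]$ that starts with $s$ lies in $[M_n]$, and
\[
h_{n'}(X)<^*f_{n'}(X)\le^*f_{n+1}(X)=h_n(X).
\]
Since $Q$ is well-founded, each $s$ occurs only finitely often. Hence $m_n\to\infty$.

The set $\bigcap_nN_n$ contains every $m_n$, so it is infinite. For each infinite subset $X$ of it, the sequence $f_n(X)$ is eventually constant. The limit map has countable range and Borel fibres, so by Lemma~\ref{lem:ramsey}~(i) it restricts to an array, which is bad. A witness for this array is a witness for every $f_n$, which contradicts $m_n\to\infty$.
\end{proof}

Let $\cD$ be an array of sets on $N$, and let $R$ be an array of relations $R_X\subseteq\cD(X)\times\cD(X^-)$. We call $R$ \emph{good} if, for every array $d$ on some $M\in[N]$ with $d(X)\in\cD(X)$ for all $X\in[M]$, there is an $X\in[M]$ with $(d(X),d(X^-))\in R_X$. Goodness is preserved when we shrink $N$ or pass to an array of subsets of the sets $\cD(X)$.

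\begin{lemma}\label{lem:injection}
If $R$ is good, then for some $X\in[N]$ the relation $R_X$ contains an injection $\cD(X)\to\cD(X^-)$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that the sets $\cD(X)$ are ordinals. For ordinals $\alpha,\beta$, let $B_X(\alpha,\beta)$ say that $\alpha\le\cD(X)$, that $\beta\le\cD(X^-)$, and that $R_X$ contains no strictly increasing map $\alpha\to\beta$. Then \eqref{eq:mono} holds and $\cD$ is bad. Let $f$ be a minimal bad array.

Try to build a strictly increasing map $f(X)\to f(X^-)$ within $R_X$ by always choosing the least possible value. Let $d(X)<f(X)$ be the place where this fails. The greedy map is pointwise least, so $R_X$ contains no strictly increasing map $d(X)+1\to f(X^-)$.

The map $d$ is an array. By Lemma~\ref{lem:ramsey}~(ii) and as $R$ is good, we may assume that $(d(X),d(X^-))\in R_X$ for all $X$. By the minimality of $f$, for some $X$ the relation $R_X$ contains a strictly increasing map $d(X)\to d(X^-)$. Extending it by $d(X)\mapsto d(X^-)$ gives a contradiction.
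\end{proof}

\subsection{Patchworks}

The following notions adapt the patchworks of Robertson and Seymour \cite{GM23} to our setting.

A \emph{cell} is a graph with a finite tuple of distinct vertices, its \emph{terminals}. Its other vertices are \emph{inner}. A cell is \emph{well linked} if, for all disjoint sets $Y,Z$ of terminals with $|Y|=|Z|$, it contains $|Y|$ disjoint $Y$--$Z$ paths that avoid all other terminals.

A \emph{patchwork} $A$ consists of a set of \emph{nodes}, a finite tuple of distinct nodes called \emph{roots}, and a family $E(A)$ of edge-disjoint well-linked cells, such that
\begin{itemize}
\item all terminals are nodes, and every node is a root or a terminal;
\item no inner vertex of a cell is a node or lies in another cell.
\end{itemize}
We write $|A|$ for the graph formed by the nodes and the cells of $A$.

Let $A$ and $B$ be patchworks, and let $R\subseteq E(A)\times E(B)$. An \emph{$R$-model} of $A$ in $B$ consists of an injection $\eta\colon E(A)\to E(B)$ contained in $R$ and of disjoint connected subgraphs $\varphi(v)\subseteq|B|$, one for each node $v$ of $A$, such that
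\begin{itemize}
\item $A$ and $B$ have equally many roots, and if $v$ is the $i$th root of $A$, then $\varphi(v)$ contains the $i$th root of $B$;
\item $e$ and $\eta(e)$ have equally many terminals, and if $v$ is the $i$th terminal of $e$, then $\varphi(v)$ contains the $i$th terminal of $\eta(e)$;
\item no $\varphi(v)$ contains an edge or an inner vertex of a cell in the image of $\eta$.
\end{itemize}

The \emph{patch} of a cell is the set of those partitions of its terminals whose classes lie in pairwise disjoint connected subgraphs of the cell. Whether a given $\eta$ extends to a model depends on the cells only through their terminals and their patches.

We use the Graph Minor Theorem in the following form.

\begin{theorem}[Robertson and Seymour {\cite[\S2]{GM23}}]\label{thm:RS}
Let $m\in\N$ and let $\Omega$ be a well-quasi-order. Let $A_0,A_1,\dots$ be patchworks with equally many roots, each with finitely many nodes and cells. Suppose that every cell has at most $m$ terminals and carries a label from $\Omega$. Then there are $i<j$ such that $A_i$ has an $R$-model in $A_j$, where $R$ consists of the pairs of cells whose first label is at most the second.
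\end{theorem}

\noindent This is their theorem on robust patchworks, in the case where every edge comes with an ordering of its boundedly many ends. In their terminology, the patch of a well-linked cell is robust, and a realizable expansion yields a model. The roots can be treated as one further edge with a label of its own.

\section{A high-level proof of the main result}\label{sec:highlevel}

\subsection{Raising the connectivity one step at a time}

For a set $F$ of cells of a patchwork $A$, its \emph{boundary} $\partial F$ is the set of terminals of cells in $F$ that are roots of $A$ or terminals of a cell outside $F$. Fix $k\ge1$ for the rest of the paper. A patchwork is \emph{$\ell$-solid} if
\begin{itemize}
\item it has exactly $\ell$ roots, and each of its cells has at most $2k$ terminals;
\item every set $F$ of cells with $|\partial F|<\ell$ consists of at most $2^\ell$ cells.
\end{itemize}

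Every graph can be viewed as a $0$-solid patchwork. We show that an $\ell$-solid patchwork splits along boundaries of size $\ell$ into a tree of torsos, each of which is small or $(\ell+1)$-solid. A minimal bad array then reduces the problem for the whole tree to the problem for its torsos. Such an induction on the size of adhesion sets also underlies \cite{GM4} and \cite{Thomas89}.

The induction stops at $\ell=2k+1$, because in a $(k,w)$-tame graph the $(2k+1)$-solid patchworks have size bounded in terms of $k$ and $w$. By then the arrays we consider may depend on arbitrarily long initial segments of $X$. But the \emph{size} of the patchwork at $X$ is still bounded in terms of $\min X$. This allows us to return from arrays to sequences, where Theorem~\ref{thm:RS} applies.

\subsection{A detailed version of the main theorem}

\begin{detailed}[Detailed version of Theorem~\ref{main:tame}]
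For $i\in\N$ let $G_i$ be a $(k,w_i)$-tame graph, and let $0\le\ell\le2k+1$. Let $A$ be an array on $N$ of $\ell$-solid patchworks with $|A(X)|\subseteq G_{\min X}$ for all $X$. Let $R$ be a good array of relations $R_X\subseteq E(A(X))\times E(A(X^-))$. Then $A(X)$ has an $R_X$-model in $A(X^-)$ for some $X\in[N]$.
\end{detailed}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main:tame} given Theorem~2']
Let $G_0,G_1,\dots$ be graphs such that $G_i$ is $(k,w_i)$-tame. Turn $G_i$ into a patchwork $A_i$ without roots whose nodes are the vertices of $G_i$: every edge is a cell with two terminals, and every vertex is a cell with one terminal. Then $A_i$ is $0$-solid. Put $A(X):=A_{\min X}$, and let $R_X$ consist of all pairs of cells. This $R$ is good.

By Theorem~2' there are $i<j$ such that $A_i$ has a model $(\eta,\varphi)$ in $A_j$. The graphs $\varphi(v)$ are the branch sets of a $G_i$ minor in $G_j$, since for every edge $uv$ of $G_i$ the edge $\eta(uv)$ joins $\varphi(u)$ to $\varphi(v)$.
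\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:minors}]
Combine Lemma~\ref{lem:tame} with Theorem~\ref{main:tame}.
\end{proof}

\section{Patchworks of bounded size}\label{sec:bounded}

In this section we prove the case $\ell=2k+1$ of Theorem~2'. The relations on cells that arise in our induction are not transitive, so they cannot serve as labels in Theorem~\ref{thm:RS} directly. The next lemma, which may well be known, deals with this.

\begin{lemma}\label{lem:spanning}
Let $R$ be a binary relation on a set $L\subseteq\N$ such that every infinite subset of $L$ contains elements $a<b$ with $aRb$. Then there is a well-quasi-order $\sqsubseteq$ on $L$ such that $a\sqsubseteq b$ and $a\ne b$ imply $a<b$ and $aRb$.
\end{lemma}

\begin{proof}
Call a finite subset of $L$ \emph{free} if it contains no $a<b$ with $aRb$. Ordered by end-extension, the free sets form a well-founded tree. We use induction on its rank; for $L=\emptyset$ there is nothing to show.

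For $b\in L$ let $c(b)$ be the least $a\in L$ such that $a=b$, or $a<b$ and $aRb$ fails. Put $L_a:=\{b\in L: b>a,\ c(b)=a\}$. Adding $a$ to a free subset of $L_a$ gives a free subset of $L$. So the tree for $L_a$ has smaller rank, and the induction hypothesis provides a well-quasi-order $\sqsubseteq_a$ on $L_a$. Define $b\sqsubseteq b'$ if
\[
b=b',\qquad\text{or}\qquad b\sqsubseteq_ab'\text{ for some }a,\qquad\text{or}\qquad b<c(b').
\]
In the last case $b<b'$ and $bRb'$ by the definition of $c$. So $\sqsubseteq$ has the required relation to $R$.

In all three cases $b\le b'$ and $c(b)\le c(b')$. Hence if $b\sqsubseteq b'\sqsubseteq b''$ and one of these two relations holds by the last case, then $b<c(b'')$. Together with the transitivity of the relations $\sqsubseteq_a$ on the disjoint sets $L_a$, this shows that $\sqsubseteq$ is transitive.

Finally let $b_0,b_1,\dots$ be a sequence in $L$. If the values $c(b_n)$ are unbounded, then $b_0<c(b_n)$ for some $n$. Otherwise infinitely many terms lie in one set $L_a\cup\{a\}$. In both cases $b_i\sqsubseteq b_j$ for some $i<j$.
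\end{proof}

\begin{proposition}\label{prop:bounded}
Let $A$ be an array on $N$ of patchworks with equally many roots and at most $2k$ terminals per cell. Suppose that the numbers of nodes and cells of $A(X)$ are bounded by a function of $\min X$. If $R$ is a good array of relations on the cells, then $A(X)$ has an $R_X$-model in $A(X^-)$ for some $X\in[N]$.
\end{proposition}

\begin{proof}
Number the nodes and the cells of each patchwork in the range of $A$. Its \emph{type} records the number of nodes, the tuple of roots, and the tuple of terminals and the patch of every cell. Only finitely many types occur for a given $\min X$. Viewed as a set of pairs of numbers, $R_X$ takes only finitely many values for given first two elements of $X$. By Lemma~\ref{lem:ramsey}~(iii) we may shrink $N$ so that the type of $A(X)$ depends only on $\min X$, and $R_X=R_{ij}$ depends only on the first two elements $i<j$ of $X$.

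For $i\in N$ let $A_i$ be some $A(X)$ with $\min X=i$. Let $L$ be the set of pairs $(i,a)$ such that $A_i$ has an $a$th cell. Ordered lexicographically, $L$ can be identified with a subset of $\N$. Call $(i,a)$ \emph{related} to $(j,b)$ if $i<j$ and $(a,b)\in R_{ij}$.

Every infinite subset of $L$ contains a related pair. Indeed, it has a subset of the form $\{(i,a_i):i\in M\}$ with $M$ infinite. Apply the goodness of $R$ to the array on $M$ that selects the $a_{\min X}$th cell of $A(X)$.

So Lemma~\ref{lem:spanning} yields a well-quasi-order on $L$. Label the $a$th cell of $A_i$ by $(i,a)$. By Theorem~\ref{thm:RS} there are $i<j$ in $N$ such that $A_i$ has an $R_{ij}$-model in $A_j$. Let $X\in[N]$ start with $i,j$. Then $A(X)$ and $A(X^-)$ have the types of $A_i$ and $A_j$, so $A(X)$ has an $R_X$-model in $A(X^-)$.
\end{proof}

\begin{lemma}\label{lem:size}
If $A$ is a $(2k+1)$-solid patchwork and $|A|$ is $(k,w)$-tame, then the numbers of nodes and cells of $A$ are bounded in terms of $k$ and $w$.
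\end{lemma}

\begin{proof}
Put $m:=2k+1$. The cells with a given set of terminals have a boundary of size less than $m$, so there are at most $2^m$ of them. It therefore suffices to bound the number of nodes.

Let $p:=k+m+2k\cdot2^m$, and suppose that $A$ has at least as many nodes as Lemma~\ref{lem:break} requires for $k,w,p$. Then $V(|A|)$ has a partition $B_1\cup S\cup B_2$ as in that lemma in which both $B_i$ contain more than $p$ nodes. Let $F_1$ be the set of cells with at least as many terminals in $B_1$ as in $B_2$, and let $F_2$ be the set of all other cells. Call a terminal of a cell in $F_i$ \emph{stray} for that cell if it lies in $B_{3-i}$.

A cell with $r$ stray terminals has at least $r$ terminals in each of $B_1$ and $B_2$. Being well linked, it has at least $r$ inner vertices in $S$. So the set $S'$ of all nodes that lie in $S$ or are stray for some cell has size at most $|S|\le k$. Every cell with a terminal in $B_i\setminus S'$ belongs to $F_i$.

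Choose $i$ so that $B_i$ contains at most $k$ of the $2k+1$ roots. Every node in $\partial F_i$ lies in $S'$ or is a root in $B_i$. Hence $|\partial F_i|\le2k<m$, and so $|F_i|\le2^m$. But $B_i\setminus S'$ contains more than $2k\cdot 2^m$ nodes that are not roots. Each of them is a terminal of a cell in $F_i$, and a cell has at most $2k$ terminals. This is a contradiction.
\end{proof}

\section{Decomposing solid patchworks}\label{sec:decomp}

Throughout this section $0\le\ell\le2k$. All patchworks lie in a fixed tame graph, for which we fix a partial order as in Lemma~\ref{lem:normal}.

\subsection{Large sets of cells with small boundary}

For a set $F$ of cells of a patchwork $A$, let $\sk(F)$ be the graph on the nodes of $A$ in which two nodes are adjacent if they are terminals of a common cell in $F$. Write $\bigcup F$ for the union of the cells in $F$.

\begin{lemma}\label{lem:lift}
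Let $Y$ and $Z$ be sets of $r$ nodes each, joined by $r$ disjoint paths in $\sk(F)$. Then they are joined by $r$ disjoint paths in $|A|$ that use only edges of $\bigcup F$ and only nodes of the given paths.
\end{lemma}

\begin{proof}
Orient the given paths from $Y$ to $Z$, and assign each of their edges to a cell in $F$ that has both its ends as terminals. By taking shortcuts we may assume that no path has two edges assigned to the same cell. Then the tails and the heads of the edges assigned to a cell are disjoint sets of terminals of equal size. Replace these edges by disjoint directed paths in the cell that lead from the tails to the heads and avoid its other terminals. This preserves the in-degree and the out-degree of every node. So the resulting finite digraph contains the desired paths.
\end{proof}

\begin{lemma}\label{lem:linked}
Let $A$ be $\ell$-solid, and let $F$ be a set of more than $2^{\ell+1}$ cells with $|\partial F|=\ell$.
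\begin{enumerate}
\item With the nodes in $\partial F$ as terminals, $\bigcup F$ is a well-linked cell.
\item There are $\ell$ disjoint paths in $|A|$ from the roots of $A$ to $\partial F$ that contain no edge and no inner vertex of this cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y,Z\subseteq\partial F$ be disjoint sets of size $r$, and put $O:=\partial F\setminus(Y\cup Z)$. By Lemma~\ref{lem:lift} it suffices to find $r$ disjoint $Y$--$Z$ paths in $\sk(F)-O$. Suppose there are none. By Menger's theorem, some set $S$ of fewer than $r$ nodes separates $Y$ from $Z$ in $\sk(F)-O$.

Let $K$ be the union of the components of $\sk(F)-O-S$ that meet $Y$. Let $F_1$ consist of the cells in $F$ with a terminal in $K$, and put $F_2:=F\setminus F_1$. All terminals of cells in $F_1$ lie in $K\cup O\cup S$, and no terminal of a cell in $F_2$ lies in $K$. Hence
\[
\partial F_1\subseteq Y\cup O\cup S\qquad\text{and}\qquad\partial F_2\subseteq Z\cup O\cup S.
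\]
Both these sets have size less than $\ell$. As $A$ is $\ell$-solid, $|F|\le2\cdot2^\ell$, a contradiction.

(ii) By Lemma~\ref{lem:lift} it suffices to find the paths in $\sk(E(A)\setminus F)$. If they do not exist, some set $S$ of fewer than $\ell$ nodes separates the roots from $\partial F$ in this graph. Let $K$ be the union of the components of $\sk(E(A)\setminus F)-S$ that meet $\partial F$, and let $F'$ consist of $F$ and all cells with a terminal in $K$. As $K$ contains no root, $\partial F'\subseteq S$. This contradicts $|F'|>2^\ell$.
\end{proof}

\subsection{Torsos and children}

Let $A$ be an $\ell$-solid patchwork. Its \emph{bridges} are the classes of the equivalence relation on $E(A)$ generated by having a common terminal that is not a root. A bridge is \emph{small} if it has at most $2^\ell$ cells, and \emph{large} otherwise. For a bridge $D$, let $I(D)$ be the set of terminals of its cells that are not roots.

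Let $D$ be large. Then each of its cells has a terminal in $I(D)$. As the cells are well linked, $I(D)$ lies in a single component $J(D)$ of the graph obtained from $\bigcup D$ by deleting the roots.

\begin{construction}\label{con:torso}
We define the \emph{torso} of every bridge of $A$, and the \emph{children} of $A$. The torso of a small bridge $D$ is the patchwork whose cells are those of $D$ and whose roots are those of $A$.

Now let $D$ be large, and let $y(D)$ be the least vertex of $J(D)$. If $y(D)$ is a node, put $x(D):=y(D)$. Otherwise $y(D)$ is an inner vertex of a cell in $D$, and we let $x(D)$ be a terminal of this cell in $I(D)$. Let $D^+$ be the patchwork whose cells are those of $D$ and whose roots are those of $A$ followed by $x(D)$.

Consider the families $\cF$ of pairwise disjoint subsets of $D$ in which every member has more than $2^{\ell+1}$ cells and a boundary of size at most $\ell$ in $D^+$. Write $\cF\le\cF'$ if every member of $\cF$ is contained in a member of $\cF'$. The union of a chain of such members is again such a set, since any finitely many of its boundary nodes lie in the boundary of one member of the chain. (The same limit argument is used for regions in \cite[\S7.1]{AJKP}.) So by Zorn's lemma we may choose a maximal family $\cF$.

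Let $F\in\cF$. Its boundary in $A$ is contained in its boundary in $D^+$, and has size at least $\ell$ because $A$ is $\ell$-solid. So the two boundaries coincide and have size exactly $\ell$. Fix paths as in Lemma~\ref{lem:linked}~(ii), and order $\partial F$ so that they join the $i$th root of $A$ to the $i$th node of $\partial F$. The patchwork with cell set $F$ and with this tuple of roots is a \emph{child} of $A$.

The torso of $D$ is obtained from $D^+$ by replacing each $F\in\cF$ with the single cell $\bigcup F$, whose terminals are $\partial F$ in the above order. This cell is well linked by Lemma~\ref{lem:linked}~(i). We call it \emph{new} and identify it with the corresponding child. All other cells of torsos are \emph{old}.
\end{construction}

We make the choices in Construction~\ref{con:torso} once and for all for each $\ell$-solid patchwork.

\begin{lemma}\label{lem:torso}
Every child of $A$ is $\ell$-solid, and the torso of every large bridge is $(\ell+1)$-solid.
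\end{lemma}

\begin{proof}
A set of cells of a child has the same boundary in the child as in $A$. This proves the first statement.

The torso of a large bridge $D$ has $\ell+1$ roots, and its new cells have $\ell\le2k$ terminals. Suppose that it has a set of more than $2^{\ell+1}$ cells whose boundary has size at most $\ell$. Replace each new cell in this set by the cells it was made of. This gives a set $F'\subseteq D$ of more than $2^{\ell+1}$ cells with the same boundary in $D^+$. Every member of $\cF$ is contained in $F'$ or disjoint from it, and $F'$ is contained in no member of $\cF$. Replacing the members contained in $F'$ by $F'$ contradicts the maximality of $\cF$.
\end{proof}

The \emph{pieces} of $A$ are $A$ itself, its children, their children, and so on. Concatenating the paths fixed in Construction~\ref{con:torso} gives, for every piece $P$ of $A$, disjoint paths in $|A|$ that join the $i$th root of $A$ to the $i$th root of $P$, contain no edge of $|P|$, and meet $|P|$ only in its roots. We call these paths the \emph{linkage} from $A$ to $P$.

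\begin{lemma}\label{lem:exhaust}
Every cell of $A$ is an old cell in a torso of exactly one piece of $A$.
\end{lemma}

\begin{proof}
The pieces containing a given cell $e$ form a sequence $P_0=A,P_1,\dots$ in which each term is a child of the previous one. We have to show that this sequence is finite. Suppose not, and let $D_n$ be the bridge of $P_n$ that contains $e$. Every $D_n$ is large.

If $x(D_n)$ is a node of $P_{n+1}$, then it is a root of $P_{n+1}$, and the same holds for the roots of $P_n$. Hence
\[
I(D_{n+1})\subseteq I(D_n)\setminus\{x(D_n)\}\qquad\text{and}\qquad J(D_{n+1})\subseteq J(D_n)-x(D_n).
\]
As $e$ has a terminal in every $I(D_n)$, one of its terminals, $v$ say, lies in all of them. The vertices $y(D_n)$ form a non-decreasing sequence below $v$, so they are eventually equal to some $y$.

This $y$ is not a node, for otherwise $y=x(D_n)\notin J(D_{n+1})$ for large $n$. So $y$ is an inner vertex of a fixed cell, and for all large $n$ the node $x(D_n)$ is a terminal of this cell. But the nodes $x(D_n)$ are distinct, a contradiction.
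\end{proof}

\section{From torsos to the whole patchwork}\label{sec:proof}

\subsection{Approximating a model}

Let $A$ and $B$ be $\ell$-solid patchworks with $\ell\le2k$, and let $R\subseteq E(A)\times E(B)$. Let $W$ be a set of pairs $(P,P')$ of a piece of $A$ and a piece of $B$. Write $R^W$ for the relation on the cells of torsos that consists of the pairs of old cells in $R$ and the pairs of new cells in $W$.

A \emph{$W$-step} from $P$ to $P'$ is an injection from the bridges of $P$ to the bridges of $P'$ together with, for every bridge of $P$, an $R^W$-model of its torso in the torso of its image. For ordinals $\alpha$ define recursively
\[
W_\alpha:=\{(P,P'):\text{for every }\beta<\alpha\text{ there is a }W_\beta\text{-step from }P\text{ to some piece of }P'\}.
\]
These sets decrease as $\alpha$ grows. Since a piece of a piece of $P'$ is a piece of $P'$, we have:
\begin{equation}\label{eq:down}
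\text{if }(P,P')\notin W_\alpha\text{ and }P''\text{ is a piece of }P'\text{, then }(P,P'')\notin W_\alpha.
\end{equation}

\begin{lemma}\label{lem:limit}
If $(A,B)\in W_\alpha$ for all $\alpha$, then $A$ has an $R$-model in $B$.
\end{lemma}

\begin{proof}
Choose $\alpha$ with $W_\alpha=W_{\alpha+1}=:W$. We recursively assign to every piece $P$ of $A$ a piece $\psi(P)$ of $B$ with $(P,\psi(P))\in W$, starting with $\psi(A):=B$. Given $\psi(P)$, choose a piece $\psi'(P)$ of $\psi(P)$ and a $W$-step from $P$ to $\psi'(P)$. This step maps each child $F$ of $P$, viewed as a new cell, to a child of $\psi'(P)$. Let $\psi(F)$ be that child.

By Lemma~\ref{lem:exhaust}, every cell $e$ of $A$ is mapped as an old cell by exactly one of these steps. Let $\eta(e)$ be its image, so that $(e,\eta(e))\in R$. For a node $v$ and a piece $P$ of $A$, let $\varphi_P(v)$ be the union of
\begin{itemize}
\item the subgraphs assigned to $v$ by the models in the step chosen for $P$, and
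\item the $i$th path of the linkage from $\psi(P)$ to $\psi'(P)$, if $v$ is the $i$th root of $P$.
\end{itemize}

Fix $P$. Distinct bridges of $\psi'(P)$ meet only in its roots, and in every model of the step the $i$th root of $\psi'(P)$ is assigned to the $i$th root of $P$. So the non-empty graphs $\varphi_P(v)$ are connected and pairwise disjoint. They lie in $|\psi(P)|$, and the $i$th root of $\psi(P)$ lies in the graph of the $i$th root of $P$.

These graphs contain no edge or inner vertex of any cell in the image of the step, old or new. In particular, for every child $F$ of $P$ they meet $|\psi(F)|$ only in its roots, and the $i$th root of $\psi(F)$ lies in $\varphi_P(v)$ for the $i$th root $v$ of $F$. For distinct children $F$, the pieces $\psi(F)$ have no cell in common and meet only in their roots.

Put $\varphi(v):=\bigcup_P\varphi_P(v)$. By Lemma~\ref{lem:exhaust} it is non-empty. The pieces $P$ with $\varphi_P(v)\ne\emptyset$ form a subtree of the tree of pieces, and $v$ is a root of each of them except possibly the first. So the previous two paragraphs show, by induction on the depth of $P$, that $\eta$ is injective, that the graphs $\varphi(v)$ are connected and disjoint, and that they contain no edge or inner vertex of a cell in the image of $\eta$. They contain the prescribed roots and terminals by construction. Hence $(\eta,\varphi)$ is an $R$-model of $A$ in $B$.
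\end{proof}

\subsection{Proof of Theorem 2'}

We may assume that the graphs $G_i$ are disjoint, and we use downward induction on $\ell$. For $\ell=2k+1$ the assertion follows from Lemma~\ref{lem:size} and Proposition~\ref{prop:bounded}. Now let $\ell\le2k$, and suppose that $A(X)$ has an $R_X$-model in $A(X^-)$ for no $X\in[N]$.

Write $W^X_\alpha$ for the sets $W_\alpha$ defined from $A(X)$, $A(X^-)$ and $R_X$. By Lemma~\ref{lem:limit} there is, for every $X$, a least ordinal $\alpha_0(X)$ with $(A(X),A(X^-))\notin W^X_{\alpha_0(X)}$. The map $\alpha_0$ is an array.

Let $Q$ be the set of pairs $(P,\alpha)$ such that $P$ is a piece of some $A(X)$ and $\alpha\le\sup\alpha_0$. Put $(P',\alpha')<^*(P,\alpha)$ if $P'$ is a piece of $P$ and $\alpha'<\alpha$. This is a well-founded partial order. Let $B_X((P,\alpha),(P',\alpha'))$ say that $P$ is a piece of $A(X)$, that $P'$ is a piece of $A(X^-)$, and that $(P,P')\notin W^X_\alpha$. Condition \eqref{eq:mono} holds by \eqref{eq:down}, and the array $X\mapsto(A(X),\alpha_0(X))$ is bad. By Lemma~\ref{lem:minimal} there is a minimal bad array
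\[
X\mapsto(P(X),\alpha(X))
\]
on some $M\in[N]$.

For $X\in[M]$ we have $(P(X),P(X^-))\notin W^X_{\alpha(X)}$. So there is a least $\beta(X)<\alpha(X)$ such that
\begin{equation}\label{eq:nostep}
\text{there is no }W^X_{\beta(X)}\text{-step from }P(X)\text{ to }P(X^-).
\end{equation}
Again, $\beta$ is an array. Let $R'_X$ be the relation between the cells of the torsos of $P(X)$ and those of $P(X^-)$ that consists of the pairs of old cells in $R_X$ and the pairs of new cells in $W^X_{\beta(X)}$.

We claim that $R'$ is good. Let $e$ be an array on an infinite subset of $M$ that selects a cell $e(X)$ of a torso of $P(X)$. By Lemma~\ref{lem:ramsey}~(ii) we may assume that all these cells are old or all are new. If they are old, then $(e(X),e(X^-))\in R_X$ for some $X$, because $R$ is good. If they are new, then $e(X)$ is a child of $P(X)$, and so
\[
(e(X),\beta(X))<^*(P(X),\alpha(X))
\]
for all $X$. By minimality, the array $X\mapsto(e(X),\beta(X))$ is not bad. This means that $(e(X),e(X^-))\in W^X_{\beta(X)}$ for some $X$. The claim follows.

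Next, let $R''_X$ relate a bridge of $P(X)$ to a bridge of $P(X^-)$ if the torso of the first has an $R'_X$-model in the torso of the second. We claim that $R''$ is good as well. Let $D$ be an array on an infinite subset of $M$ that selects a bridge $D(X)$ of $P(X)$. We may assume that all these bridges are small or all are large.

If they are small, their torsos have $\ell$ roots and at most $2^\ell$ cells, and we apply Proposition~\ref{prop:bounded}. If they are large, their torsos are $(\ell+1)$-solid by Lemma~\ref{lem:torso}, and the torso of $D(X)$ lies in $G_{\min X}$, so we apply the induction hypothesis. In both cases the goodness of $R'$ yields an $X$ with $(D(X),D(X^-))\in R''_X$, as claimed.

By Lemma~\ref{lem:injection} there is an $X\in[M]$ such that $R''_X$ contains an injection from the bridges of $P(X)$ to the bridges of $P(X^-)$. Together with the corresponding models of the torsos, this is a $W^X_{\beta(X)}$-step from $P(X)$ to $P(X^-)$, contradicting \eqref{eq:nostep}. \qed

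\end{document}
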